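\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}{Problem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{claim}{Claim}[section]

\begin{document}
\title{The size of diameter-critical graphs: maximum degree and triangle-free edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract}
The Murty--Simon conjecture, recently proved by Das and Fox, says that a diameter-2-critical graph of order $n$ has at most $\lfloor n^2/4\rfloor$ edges. We solve the finer problem in which the maximum degree $\Delta\ge n/2$ is prescribed: for every $n$, the maximum size is $\Delta(n-\Delta)$. If $\Delta\le n-4$, then $K_{\Delta,n-\Delta}$ is the only extremal graph precisely when $\Delta<2^{n-\Delta-1}$. The bound follows from an inequality for arbitrary graphs. We also prove that a diameter-3-critical graph has at most $n^2/8+o(n^2)$ edges that lie in no triangle. For triangle-free graphs of diameter three this gives the constant conjectured by Krishnamoorthy and Nandakumar in 1981, in place of the bound $n^2/6+o(n^2)$ of Loh and Ma.

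\section{Introduction}

A graph is \emph{diameter-$k$-critical} if it has diameter $k$ and the deletion of any edge increases the diameter. Murty and Simon (see \cite{CH}) conjectured that the balanced complete bipartite graph is the densest such graph for $k=2$. Fan \cite{Fan} obtained the bound $0.2532n^2$, and F\"uredi \cite{Fu} proved the conjecture for extremely large $n$. The remaining orders were settled in 2026.

\begin{thm}[Das, Fox \cite{DF}]\label{ms}
A diameter-2-critical graph of order $n$ has at most $\lfloor n^2/4\rfloor$ edges, with equality only for $K_{\lceil n/2\rceil,\lfloor n/2\rfloor}$.
\end{thm}

The influence of the maximum degree $\Delta$ has been studied separately. Haynes, Henning, van der Merwe and Yeo \cite{HHMY} proved the bound of Theorem \ref{ms} for $\Delta\ge0.7n$, and for $\Delta\ge0.6789n$ when $n\ge2000$. Dailly, Foucaud and Hansberg \cite{DFH} described the diameter-2-critical graphs with $\Delta=n-2$, which have $2n-4$ edges. These results lead to the following question.

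\begin{prob}\label{pr}
What is the maximum size of a diameter-2-critical graph of order $n$ and maximum degree $\Delta\ge n/2$? When is $K_{\Delta,n-\Delta}$ the only extremal graph?
\end{prob}

Our starting point is the method that Zhai and Lin \cite{ZL} used for spectral extrema of books. They fix an extremal vertex $u^\star$ and split the other vertices into $A=N(u^\star)$ and a remainder $B$. An averaging argument then pays for the edges inside $A$ with pairs missing between $A$ and $B$. Their vertex maximizes the Perron entry, which makes the edges inside $B$ irrelevant. We maximize the degree instead, and show that the missing pairs suffice to pay for the edges on \emph{both} sides.

Call an edge $e$ of $G$ \emph{redundant} if any two vertices at distance at most two in $G$ are still at distance at most two in $G-e$.

\begin{thm}\label{t1}
Let $G$ be any graph of order $n$, and let $u^\star$ be a vertex of maximum degree $\Delta$. Then at least $e(G)-\Delta(n-\Delta)$ edges inside $N(u^\star)$ are redundant.
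\end{thm}

Equality holds for every complete multipartite graph. A diameter-2-critical graph has no redundant edge, and an analysis of equality gives our answer to Problem \ref{pr}.

\begin{thm}\label{t2}
Let $n\ge3$ and $n/2\le\Delta\le n-1$. The maximum size of a diameter-2-critical graph of order $n$ and maximum degree $\Delta$ is $\Delta(n-\Delta)$. Moreover, with $b=n-\Delta-1$, the following hold.

\noindent(i) If an extremal graph other than $K_{\Delta,n-\Delta}$ exists, then $b\ge1$ and $\Delta\ge2^b$; if $b\le2$, then even $\Delta\ge2^b+2$.

\noindent(ii) If $b\ge3$ and $\Delta\ge2^b$, then a non-bipartite extremal graph exists.
\end{thm}

Theorem \ref{t2} contains Theorem \ref{ms}. Indeed, a graph with at least $\lfloor n^2/4\rfloor$ edges has $\Delta\ge n/2$, so Theorem \ref{t2} forces $\Delta=\lceil n/2\rceil\le b+2$, and (i) then excludes other extremal graphs. This consequence is due to Das and Fox. We do not use their theorem and have not compared the two proofs. To our knowledge, Theorems \ref{t1} and \ref{t2} are new. They also give a stability statement that Theorem \ref{ms} does not.

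\begin{cor}
If a diameter-2-critical graph of order $n$ has at least $n^2/4-t$ edges, then $|\Delta-n/2|\le\sqrt t$.
\end{cor}

Assigning edges inside a part to missing cross pairs is an idea of Hanson and Wang \cite{HW}, developed in \cite{HHMY,DFH}. We also recall local counts of the unassigned pairs, similar to Claim \ref{c1}, from informal online notes on the Murty--Simon conjecture. We claim no novelty for this set-up. The decisive step is the discharging in Claim \ref{c2}.

For diameter three, Krishnamoorthy and Nandakumar \cite{KN} conjectured that the following bipartite graph is extremal. Take sets $X,Y,W$ of sizes about $n/2,n/4,n/4$ and one further vertex. Join $X$ completely to $Y$, match $Y$ to $W$, and join the last vertex to all of $W$. This graph has $n^2/8+O(n)$ edges. The best published upper bound is $n^2/6+o(n^2)$, proved by Loh and Ma \cite{LM} and again by Wang, Zhang and Zhu \cite{WZZ}. A second charging argument at an extremal vertex gives the following.

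\begin{thm}\label{t3}
A diameter-3-critical graph of order $n$ has at most $n^2/8+o(n^2)$ edges that lie in no triangle.
\end{thm}

\begin{cor}
The maximum size of a triangle-free diameter-3-critical graph of order $n$ is $(1/8+o(1))n^2$.
\end{cor}

We have not been able to include the edges in triangles, so the following remains open.

\begin{prob}
Does every diameter-3-critical graph of order $n$ have at most $n^2/8+o(n^2)$ edges?
\end{prob}

Theorems \ref{t1} and \ref{t2} are proved in Section \ref{s3}, and Theorem \ref{t3} in Section \ref{s4}.

\section{Preliminaries}

Graphs are finite and simple. We write $d(x,y)$ for distance, $N_B(v)$ for $N(v)\cap B$, and $e(B)$ for the number of edges inside $B$. We need two classical results.

\begin{lem}[K\H{o}v\'ari, S\'os, Tur\'an \cite{KST}]\label{kst}
A $C_4$-free graph of order $n$ has $O(n^{3/2})$ edges.
\end{lem}

\begin{lem}[Ruzsa, Szemer\'edi \cite{RS}]\label{rs}
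A graph of order $n$ with $o(n^3)$ triangles can be made triangle-free by deleting $o(n^2)$ edges.
\end{lem}

The next lemma is standard in matching theory.

\begin{lem}\label{hall}
Every graph has a vertex partition $I\cup C\cup D$ such that $I$ is independent, $N(I)=C$, some matching matches all of $C$ into $I$, and some permutation $\sigma$ of $D$ maps each vertex to a neighbor.
\end{lem}

\begin{proof}
Choose an independent set $I$ maximizing $|I|-|N(I)|$, let $C=N(I)$, and let $D$ be the rest. For $X\subseteq C$, comparison with $I\setminus N(X)$ gives $|N(X)\cap I|\ge|X|$. For $X\subseteq D$, let $J$ be the set of isolated vertices of $G[X]$. Comparison with $I\cup J$ gives $|N(J)\cap D|\ge|J|$. The set $N(X)\cap D$ contains the disjoint sets $X\setminus J$ and $N(J)\cap D$, so it has at least $|X|$ elements. Now apply Hall's theorem twice.
\end{proof}

\begin{lem}\label{num}
Let $c,i,j\ge0$ and $m,m'\ge\max\{1,c+i+j\}$. Put $s=c+j$, $s'=c+i$, $r=m-s$, $r'=m'-s'$ and
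\[
\alpha=\frac{i}{m'-s},\quad \alpha'=\frac{j}{m-s'},\quad \beta=\frac{m+r}{m^2},\quad \beta'=\frac{m'+r'}{m'^2},
\]
where $0/0=0$. Then, for $0\le\theta\le1$,
\[
\Phi(\theta):=\frac rm+\frac{r'}{m'}+(\beta+\beta')c+\alpha(1-\beta c-\theta\beta j)+\alpha'\bigl(1-\beta'c-(1-\theta)\beta'i\bigr)\ge2.
\]
The inequality is strict if $c=0<ij$, or if $c>0$ and $m,m'>c+i+j$.
\end{lem}

\begin{proof}
The function $\Phi$ is affine, and exchanging $(m,i)$ with $(m',j)$ exchanges $\Phi(0)$ with $\Phi(1)$. So it suffices to treat $\theta=1$. Since $1-\beta s=r^2/m^2$, the value $\Phi(1)$ is the sum of the left sides of the identities
\begin{align*}
\frac rm+\beta c&=1-\frac jm+\frac{cr}{m^2},\\
\frac{r'}{m'}+\beta'c(1-\alpha')&=1-\frac i{m'}-\frac{c\alpha'}{m'}+\frac{c(1-\alpha')r'}{m'^2},\\
\frac{\alpha r^2}{m^2}&=\frac i{m'}-\frac{is}{m^2}+\frac{\alpha s(m-m')^2}{m^2m'},\\
\alpha'&=\frac jm+\frac{c\alpha'}m+\frac{ij}{m^2}+\frac{\alpha'is'}{m^2}.
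\end{align*}
The third follows from $i=\alpha(m'-s)$, and the fourth from two applications of $\alpha'=(j+\alpha's')/m$. Therefore
\[
\Phi(1)-2=\frac{\alpha s(m-m')^2}{m^2m'}+\frac{\alpha'is'}{m^2}+\frac{c(r-i)}{m^2}+c\left(\frac{(1-\alpha')r'}{m'^2}-\frac{\alpha'(m-m')}{mm'}\right).
\]
The first three terms are nonnegative. As $0\le\alpha'\le1$, so is the bracket when $m\le m'$. If $m>m'$, then $m'\ge s'+j$ gives
\[
\alpha'(m-m')\le\alpha'(m-s'-j)=(1-\alpha')j\le(1-\alpha')r',
\]
and the bracket is again nonnegative. In the two strict cases, the second and the third term, respectively, are positive.
\end{proof}

\section{Extremal graphs of diameter two}\label{s3}

Let $u^\star$ be a vertex of maximum degree $\Delta$ in $G$. Put $A=N(u^\star)$ and $B=V(G)\setminus(A\cup\{u^\star\})$.

\medskip\noindent{\bf Proof of Theorem \ref{t1}.}
Consider an edge inside $A$ that is not redundant. Its ends have the common neighbor $u^\star$, so we can name it $xy$ and find a vertex $w\notin N(x)\cup\{x\}$ with $N(x)\cap N(w)=\{y\}$. Clearly $w\in B$. Fix one such choice for each of these edges. Orient the edge as an \emph{arc} $x\to y$, call the pair $(x,w)$ \emph{used}, and write $f(x,w)=y$. Used pairs are in bijection with arcs. All other nonadjacent pairs in $A\times B$ are \emph{free}. If there are $R$ free pairs and $\varrho$ redundant edges inside $A$, then
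\begin{equation}\label{e1}
e(G)=\Delta(n-\Delta)+\varrho+e(B)-R.
\end{equation}
So we must show that $e(B)\le R$.

For $v\in B$, let $M_v=A\setminus N(v)$. Split it into $S_v$ and $R_v$, the vertices forming a used and a free pair with $v$, respectively. Denote the three sizes by $m_v,s_v,r_v$. The choice of $u^\star$ gives
\begin{equation}\label{e2}
|N_B(v)|\le m_v.
\end{equation}
For a free pair $(y,v)$, let $k(y,v)$ be the number of arcs from $S_v$ to $y$, and let $t(y,v)$ be the number of $w\in N_B(v)$ with $y\in S_w$.

\begin{claim}\label{c1}
Let $vw$ be an edge inside $B$.

\noindent(i) $S_v\subseteq M_w$.

\noindent(ii) If $x\in S_v\cap S_w$, then $f(x,w)\in R_v\setminus M_w$.

\noindent(iii) If $y\in S_w\setminus S_v$, then $y\in R_v$, and $y$ sends at least $t(y,v)-1$ arcs to $M_w\setminus S_v$. In particular, $t(y,v)\le m_w-s_v$.
\end{claim}

\begin{proof}
(i) A vertex of $S_v$ has no common neighbor with $v$ in $B$.

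(ii) The vertex $f(x,w)$ is a neighbor of $x$ other than $f(x,v)$, so it lies in $M_v$. It is adjacent to $w$, so it is not in $S_v$ by (i).

(iii) By (i), $y\in R_v$. Let $w'\in N_B(v)\setminus\{w\}$ with $y\in S_{w'}$. Then $f(y,w')$ is a neighbor of $y$ other than $f(y,w)$, so it lies in $M_w$. It is adjacent to $w'$, so it is not in $S_v$ by (i). These $t(y,v)-1$ vertices are distinct, and $y$ is a further element of $M_w\setminus S_v$.
\end{proof}

For $m_v>0$, put $\beta_v=(m_v+r_v)/m_v^2$. Then $\beta_vk(y,v)\le\beta_vs_v\le1$. Each free pair $(y,v)$ sends charge to the edges $vw$ inside $B$ as follows.

\begin{itemize}
\item[(R1)] It sends $1/m_v$ to every such edge.
\item[(R2)] It sends $\beta_v$ to $vw$ for each $x\in S_v\cap S_w$ with $f(x,w)=y$.
\item[(R3)] It sends $(1-\beta_vk(y,v))/t(y,v)$ to $vw$ if $y\in S_w$.
\end{itemize}
By (\ref{e2}), it sends at most $1$ under (R1). Different applications of (R2) correspond to different arcs from $S_v$ to $y$, so it sends at most $1$ under (R2) and (R3) together.

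\begin{claim}\label{c2}
Every edge $vw$ inside $B$ receives at least $2$. It receives more than $2$ if $S_v$ and $S_w$ are both nonempty.
\end{claim}

\begin{proof}
Let $Z=S_w\setminus S_v$ and $Z'=S_v\setminus S_w$. We use the notation of Lemma \ref{num} with $c=|S_v\cap S_w|$, $i=|Z|$, $j=|Z'|$, $m=m_v$ and $m'=m_w$. Its hypotheses hold by (\ref{e2}) and Claim \ref{c1}(i). An edge carries at most one arc. Hence, for some $\theta\in[0,1]$, at most $\theta ij$ arcs go from $Z'$ to $Z$, and at most $(1-\theta)ij$ go from $Z$ to $Z'$. Thus $\sum_{y\in Z}k(y,v)\le ci+\theta ij$. By Claim \ref{c1}, the free pairs at $v$ send to $vw$ at least
\[
\frac rm+\beta c+\sum_{y\in Z}\frac{1-\beta k(y,v)}{m'-s}\ge\frac rm+\beta c+\alpha(1-\beta c-\theta\beta j).
\]
Adding the corresponding bound at $w$ gives $\Phi(\theta)\ge2$.

Suppose that $S_v,S_w\neq\varnothing$. If $c=0$, then $ij>0$. If $c>0$, then $m,m'>c+i+j$ by Claim \ref{c1}(ii). In both cases the inequality is strict.
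\end{proof}

Hence $2e(B)\le2R$, and (\ref{e1}) proves the theorem. \hfill$\square$

\medskip\noindent{\bf Proof of Theorem \ref{t2}.}
The upper bound follows from Theorem \ref{t1}, and $K_{\Delta,n-\Delta}$ attains it. Let $G$ be extremal and keep the notation above, so that $|B|=b$. By (\ref{e1}), $e(B)=R$. Thus every free pair sends exactly $2$, and every edge inside $B$ receives exactly $2$.

\begin{claim}\label{c3}
$R=e(B)=0$.
\end{claim}

\begin{proof}
By Claim \ref{c2}, each edge inside $B$ has an end $v$ with $S_v=\varnothing$. So (R2) is never applied, and each free pair sends $1$ under (R3). Consequently, for each free pair $(y,v)$ there is $w_y\in N_B(v)$ with $y\in S_{w_y}$, and then $S_v=\varnothing$.

Suppose that $R_v\ne\varnothing$, so that $M_v=R_v$. Fix $y\in M_v$ and let $w=w_y$. Since $S_w\neq\varnothing$, the preceding remark gives $R_w=\varnothing$. The edge $vw$ therefore receives $1+\sum_{x\in S_w}1/t(x,v)$, where $t(x,v)\le m_w=s_w$. Equality must hold for every $x$. By Claim \ref{c1}(iii), each vertex of $S_w$ then sends an arc to every other one. This forces $M_w=S_w=\{y\}$. Hence $f(y,w)$ is the only neighbor of $y$ in $A$, and $N_B(w)=\{v\}$ by (\ref{e2}).

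This holds for all $y\in M_v$. So the vertices $w_y$ are distinct, and by (\ref{e2}) they form $N_B(v)$. Also $f(y,w_y)\notin M_v$, for otherwise its only edge inside $A$ would be oriented both ways. Thus $f(y,w_y)$ is adjacent to $v$ and to all of $N_B(v)$.

We now check that $vw$ is redundant. In $G-vw$, the vertex $v$ reaches every vertex of $A$ within two steps. The vertex $w$ is adjacent to all of $N(v)\cap A$, and it reaches $v$ and $N_B(v)$ through $f(y,w)$. This covers all pairs joined by a path of length at most two through $vw$, a contradiction.
\end{proof}

If $e(A)=0$, then no pair in $A\times B$ is missing, and $G\cong K_{\Delta,n-\Delta}$. Suppose that $e(A)>0$, so that $b\ge1$. For $x\in A$, put $L(x)=B\setminus N(x)$.

\begin{claim}\label{c4}
If $y=f(x,w)$, then $L(y)=L(x)\setminus\{w\}$.
\end{claim}

\begin{proof}
Clearly $w\notin L(y)$. For $w'\in L(x)\setminus\{w\}$, the only common neighbor of $x$ and $w'$ is $f(x,w')\ne y$, so $w'\in L(y)$. If $w'\in L(y)\setminus L(x)$, then $f(y,w')=x$, and $xy$ is oriented both ways, which is impossible.
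\end{proof}

Following arcs, we reach a vertex $y$ with $L(y)=\varnothing$ and an arc $y'\to y$. The edge $u^\star y$ lies in a triangle and is not redundant. So one of two cases occurs.

In the first case, some $w\in B$ has $N(w)=\{y\}$. Since $G$ has diameter two, $y$ has degree $n-1>\Delta$, which is impossible. In the second case, some $x\in A\setminus N(y)$ has $N(x)\cap N(y)=\{u^\star\}$, and so $L(x)=B$. By Claim \ref{c4}, every subset of $B$ occurs as $L(z)$ for a vertex $z$ reachable from $x$ by $b-|L(z)|$ arcs. Hence $\Delta\ge2^b$. If $b\le2$, neither $y$ nor $y'$ is reachable from $x$, since $x$ and $y$ are at distance more than two in $G[A]$. Then $\Delta\ge2^b+2$. This proves (i).

For (ii), let $B$ be a $b$-set, and let $A$ consist of all subsets of $B$ and $\Delta-2^b$ extra vertices. Join $u^\star$ to all of $A$, and join each extra vertex to all of $B$. Join each subset to its elements, and to the subsets differing from it in one element. The resulting graph has diameter two, contains triangles, and has $\Delta(b+1)$ edges. Its maximum degree is $\Delta$, because $2b+1\le2^b$.

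The edges at extra vertices lie in no triangle. Every other edge lies on a path $X,\,X\cup\{w\},\,w$ with $w\notin X$, or on a path $X,\,u^\star,\,B\setminus X$. As $b\ge3$, each of these is the only path of length at most two between its ends. So the graph is diameter-2-critical. (For $b=3$ and $\Delta=8$ it has 12 vertices and 32 edges; we recall an example with these parameters from \cite{RSZ}.) \hfill$\square$

\section{Triangle-free edges in diameter three}\label{s4}

As in \cite{Fu,LM}, we first use Lemma \ref{rs} to give almost every edge its own pairs of vertices. We then count these pairs along a matching. The remaining excess is paid for by the pairs missing around an extremal vertex.

\medskip\noindent{\bf Proof of Theorem \ref{t3}.}
Let $G$ be diameter-3-critical, and let $E_0$ be the set of edges in no triangle. For $e\in E_0$, choose two vertices at distance more than three in $G-e$, and a shortest path $P_e$ between them in $G$. If $x,y$ lie on $P_e$ on opposite sides of $e$, then every shortest $x$--$y$ path contains $e$.

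Fix an integer $K$. An edge is \emph{light} if it lies on at most $K$ of the paths $P_e$. All but $2n^2/K$ edges are light. An edge $e\in E_0$ is \emph{spoiled} if $P_e$ has a subpath $xz\cdots y$ of length two or three such that $e=xz$, the last edge is light, and $z\cdots y$ is the only shortest $z$--$y$ path.

\begin{claim}
There are $o(n^2)$ spoiled edges.
\end{claim}

\begin{proof}
Choose one such subpath for each spoiled edge, and consider those of a fixed length $l\in\{2,3\}$. For each, mark the triangle $x_1z_2y_3$ on three copies of $V(G)$. Let $\Gamma$ be the union of the marked triangles. If $x_1z'_2y_3$ is also a triangle of $\Gamma$, then $xz'\in E(G)$ and $d(z',y)=l-1$. So a shortest $x$--$y$ path starts with $xz'$, which forces $z'=z$. Thus $\Gamma$ has at most $n^2$ triangles.

An edge $x_1z_2$ or $x_1y_3$ lies in one marked triangle. An edge $z_2y_3$ determines the light last edge, so it lies in at most $K$ of them. Lemma \ref{rs} now gives the claim.
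\end{proof}

Edges with $P_e=e$ lie in no $C_4$, so there are $O(n^{3/2})$ of them by Lemma \ref{kst}. Let $E'$ consist of the light, unspoiled edges $e\in E_0$ with $P_e\ne e$. Since $K$ is arbitrary, it suffices to prove $|E'|\le n^2/8+O(n)$. Note that for $e\in E'$, no edge of $E'$ is consecutive to $e$ on $P_e$.

Each $e\in E'$ \emph{owns} some pairs of vertices.
\begin{itemize}
\item If $P_e=abw$ with $e=ab$, then $e$ is \emph{short}, with \emph{tail} $a$ and \emph{tip} $w$. It owns the \emph{strong} pairs $\{a,b\}$ and $\{a,w\}$.
\item If $P_e=vzpq$ with $e\in\{vz,zp\}$, then $e$ is \emph{long}. It owns the \emph{strong} pair $e$, and the \emph{weak} pairs $\{v,p\}$ and $\{v,q\}$, whose \emph{root} is $v$.
\end{itemize}
Put $\ell(x,y)=d(x,y)+1$ for a strong pair and $\ell(x,y)=d(x,y)$ for a weak pair. Then $\ell(x,y)\le3$, and every $x$--$y$ walk of length at most $\ell(x,y)$ contains the owner.

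\begin{claim}\label{adj}
No pair has two owners. Moreover, let $pq\in E(G)$, and let $\{x,p\}$ and $\{x,q\}$ be owned by $e$ and $f$.

\noindent(i) If $e\ne f$, then both pairs are weak and $d(x,p)=d(x,q)$.

\noindent(ii) If $e=f$ and $\{x,p\}$ is strong, then $P_e$ has a subpath $xpq$ or $xqp$ with first edge $e$. Either $e$ is short with tail $x$, or $e=xp$ is long and $\{x,q\}$ is its weak pair at distance two.
\end{claim}

\begin{proof}
If a pair has two owners, then every shortest path between its vertices contains both. They are not consecutive, so they are the end edges of the unique such path. Then they are spoiled, a contradiction.

Part (ii) is immediate from the definitions. If (i) fails, we may assume that $d(x,p)<\ell(x,q)$. The $x$--$p$ subpath of $P_e$ has length at most two, so it avoids $f$. Extended by $pq$, it must contain $f$. Hence $f=pq$, and the $x$--$q$ subpath of $P_f$ ends with $pq$. Its part from $x$ to $p$ is a shortest path, so it contains $e$. As $e$ and $f$ are not consecutive, this part is $xzp$ with $e=xz$, and it is the only shortest $x$--$p$ path. Then $f$ is spoiled, a contradiction.
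\end{proof}

Fix $I,C,D,\sigma$ as in Lemma \ref{hall}. Let $M$ be a matching $c\mapsto c^*$ of $C$ into $I$, and let $S$ be the set of unmatched vertices of $I$. The \emph{units} are the edges $cc^*$ for $c\in C$, with multiplicity $1$, and the edges $x\sigma(x)$ for $x\in D$, with multiplicity $1/2$ each. Every vertex outside $S$ is covered with total multiplicity $1$. With $\nu=|C|+|D|/2$ and $s=|S|$, we have $n=2\nu+s$.

We define weights $\omega$ on pairs, with total $|E'|$. Strong pairs have weight $1/2$, and unowned pairs have weight $0$. The weak pairs $\{v,p\},\{v,q\}$ of a long edge share $1/2$ as follows.
\begin{itemize}
\item[(W1)] If $v\notin D$ and one of $p,q$ is in $I$, then all of it goes to the pair with one vertex in $I$ and one in $C$.
\item[(W2)] If $v\in C$, $\{p,q\}=\{y,y'\}$ avoids $I$, and $\omega(v^*,y)=1/2$, then all of it goes to $\{v,y'\}$.
\item[(W3)] Otherwise each pair gets $1/4$.
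\end{itemize}
Rule (W2) does not affect pairs meeting $I$, so their weights are defined first and do not depend on $M$. A pair inside $I$ has positive weight only if it consists of the tail and tip of a short edge. The next claim shows in particular that (W2) is unambiguous.

\begin{claim}\label{w2}
In (W2), the pair $\{v^*,y'\}$ is unowned.
\end{claim}

\begin{proof}
Let $e$ be the long edge, with $P_e=vzpq$, and let $f$ own $\{v^*,y\}$. If $f=e$, then $v^*=z$ and $y=p$. This pair is strong, so $\{z,q\}$ is unowned by Claim \ref{adj}.

Let $f\ne e$. By Claim \ref{adj}(i), $\{v^*,y\}$ is weak and $d(v^*,y)=d(v,y)$. So its weight comes from (W1). Suppose that $g$ owns $\{v^*,y'\}$. If $g=e$, then $v^*=z$ and $y=q$, contrary to $d(v^*,y)=d(v,y)$. Hence $\{v^*,y'\}$ is weak and $d(v^*,y')=d(v,y')\ne d(v^*,y)$. Claim \ref{adj}(i) now gives $g=f$. So the weak pairs of $f$ have root $v^*$ and end in $p,q\notin I$. But then (W1) does not apply to them, a contradiction.
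\end{proof}

We write $\omega(X,Y)$ for the total weight between $X$ and $Y$, and $\omega(X)$ for the total weight inside $X$.

\begin{claim}\label{slot}
Let $U$ be a unit, and let $x\notin U$ form no strong pair with a vertex of $U$. Then $\omega(x,U)\le1/2$ if $x\notin C$. The same holds if $U=cc^*$ and $\{x,c\}$ is not a weak pair with root $x$.
\end{claim}

\begin{proof}
A weak pair meeting $D$ has weight at most $1/4$, unless it receives $1/2$ by (W2) from a root in $C$. This settles the case $U\subseteq D$. Let $U=cc^*$. If $x\in I$, then $\omega(x,c^*)=0$. So assume that $x\notin I$ and $\omega(x,c)>0$.

If $\omega(x,c)=1/2$, then (W2) was applied with root $c$, and $\omega(x,c^*)=0$ by Claim \ref{w2}. If $\omega(x,c)=1/4$, then $\omega(x,c^*)\le1/4$. For $x\in D$ this was noted above. For $x\in C$ it holds because the root is $c$ and neither (W1) nor (W2) applied.
\end{proof}

\begin{claim}\label{block}
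Any two disjoint units $U=xx'$ and $U'=yy'$ satisfy $\omega(U,U')\le1$.
\end{claim}

\begin{proof}
Suppose first that none of the four pairs is strong. If one unit lies in $D$, apply Claim \ref{slot} to its two vertices. Otherwise let $x,y\in C$. By symmetry $x$ is not the root of $\{x,y\}$, and we apply Claim \ref{slot} to $x$ and $x'$.

Now let $\{x,y\}$ be strong, with owner $e$. We are done if $\{x,y'\}$ and $\{x',y\}$ are both unowned. So assume that $\{x,y'\}$ is owned. By Claim \ref{adj}, its owner is $e$. If $e$ is short, both pairs at $x$ are strong, so both pairs at $x'$ are unowned, and we are done.

If $e$ is long, then $e=xy$ and $\{x,y'\}$ is weak. By Claim \ref{adj}, $\{x',y\}$ is unowned and $\{x',y'\}$ is not strong. It remains to show that $\omega(y',U)\le1/2$. Claim \ref{slot} gives this if $y'\notin C$. If $y'\in C$, then $y=(y')^*\in I$ and $x\in C$. Claim \ref{slot} applies again unless $y'$ is the root of $\{x,y'\}$. In that case $\omega(x,y')=0$ by (W1) or (W2), since $\omega(x,y)=1/2$.
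\end{proof}

Only $O(n)$ pairs of units intersect. Summing Claim \ref{block} with multiplicities therefore gives
\begin{equation}\label{e3}
\omega(V(G)\setminus S)\le\nu^2/2+O(n).
\end{equation}
We may thus assume that $s>0$. For $u\in S$, let
\[
h_M(u)=\omega(u,V(G)\setminus S)+\tfrac12\,|\{w\in S: w\text{ is the tip of a short edge with tail }u\}|.
\]
Then $|E'|=\omega(V(G)\setminus S)+\sum_{u\in S}h_M(u)$. Choose $M$ and $u^\star\in S$ to maximize $h_M(u^\star)$. Subject to this, minimize the number of tips in $S$ of short edges with tail $u^\star$.

Call a unit $yy^*$ \emph{aligned} if $u^\star y$ is a short edge with path $u^\star yy^*$. Call a unit $cc^*$ \emph{empty} if $\omega(u^\star,\{c,c^*\})=0$. Let there be $t$ aligned and $\gamma$ empty units.

\begin{claim}\label{row}
$h_M(u^\star)\le(\nu+t-\gamma)/2$.
\end{claim}

\begin{proof}
Suppose that a short edge with tail $u^\star$ has path $u^\star cw$ with $w\in S$. Then $c\in C$, and $\{u^\star,c^*\}$ is unowned by Claim \ref{adj}. Replacing $cc^*$ by $cw$ in $M$ preserves $h_M(u^\star)$ and reduces the number of tips in $S$, a contradiction. So $h_M(u^\star)=\omega(u^\star,V(G)\setminus S)$.

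Suppose that $\omega(u^\star,U)>1/2$ for a unit $U$. By Claims \ref{slot} and \ref{adj}, both pairs have the same owner $e$, and $P_e$ runs from $u^\star$ along $e$ and then along $U$. As $u^\star\in I$, we have $U=cc^*$ and $e=u^\star c$. The pair $\{u^\star,c^*\}\subseteq I$ has positive weight, so $e$ is short and $U$ is aligned. Thus $\omega(u^\star,U)$ is $1$ for aligned units, $0$ for empty units, and at most $1/2$ for all others.
\end{proof}

\begin{claim}\label{gain}
$\omega(V(G)\setminus S)\le(\nu^2-t^2+\gamma t)/2+O(n)$.
\end{claim}

\begin{proof}
Let $U_1=y_1y_1^*$ and $U_2=y_2y_2^*$ be aligned. All four vertices form strong pairs with $u^\star$, which is adjacent to $y_1$ and $y_2$. By Claim \ref{adj}, the only pair between $U_1$ and $U_2$ that can be owned is $\{y_1^*,y_2^*\}$.

Suppose that this pair has positive weight. Then it is owned by a short edge, say $y_1^*c$ with path $y_1^*cy_2^*$, where $c\in C$. We have $c\ne y_1$, since the path $u^\star y_1y_2^*$ would avoid $u^\star y_2$. As $\{u^\star,y_1^*\}$ is strong, Claim \ref{adj} shows that $\{u^\star,c\}$ is unowned. So $U=cc^*$ is not aligned. Transfer the weight $1/2$ from $\omega(U_1,U_2)$ to $\omega(U_1,U)$. The latter receives at most one transfer, because the edge $y_1^*c$ determines its path.

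We claim that if $U$ is not empty, then $\omega(U_1,U)=1/2$ before the transfer. The pair $\{y_1^*,c\}$ is strong, so $\{y_1,c\}$ and $\{y_1^*,c^*\}$ are unowned. Since $U$ is not empty, $\{u^\star,c^*\}$ has positive weight. It is therefore a strong pair of a short edge $f$. If $\{y_1,c^*\}$ were owned, Claim \ref{adj} would give $f=c^*y_1$ and $P_f=c^*y_1u^\star$. Then $u^\star y_1\in E'$ would be consecutive to $f$ on $P_f$, which is impossible.

After all transfers, two aligned units carry weight $0$, an aligned and an empty unit carry at most $3/2$, and any other two disjoint units carry at most $1$. Summing gives the claim.
\end{proof}

If $\gamma>t$, then (\ref{e3}) and Claim \ref{row} give $|E'|\le(\nu^2+s\nu)/2+O(n)\le n^2/8+O(n)$. If $\gamma\le t$, then $(t-\gamma)(s-t)\le s^2/4$, and Claims \ref{row} and \ref{gain} give
\[
|E'|\le\frac{\nu^2+s\nu+(t-\gamma)(s-t)}2+O(n)\le\frac{(2\nu+s)^2}8+O(n)=\frac{n^2}8+O(n).
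\]
The theorem follows. \hfill$\square$

\end{document}
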